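\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\DC}{{\mathbb C}}
\newcommand{\DN}{{\mathbb N}}
\newcommand{\DP}{{\mathbb P}}
\newcommand{\DR}{{\mathbb R}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
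\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[An FKG inequality for characters]{An FKG Inequality for Irreducible Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the weights of a simple highest weight module, counted with multiplicity and with any exponential tilt of finite mass, are positively associated for the dominance order. This holds for all Kac-Moody algebras and all highest weights, for reductive groups in every characteristic, and for quantum groups at every parameter. We deduce it from a Harris-Kleitman inequality for submodules over opposite Borel subalgebras. As an application we obtain a B\'ezout inequality with sharp constant for subvarieties of flag varieties.
\end{abstract}

\maketitle

\section{Introduction}

A probability measure on a partially ordered set is called \emph{associated} if any two increasing functions have nonnegative covariance. Harris \cite{Har} and Kleitman \cite{Kle} discovered this property for product measures on Boolean lattices, and the FKG inequality \cite{FKG} extends it to log-supermodular measures on distributive lattices. Through the combinatorics of tableaux it applies to the irreducible characters of $\fsl_{n+1}$. This article answers the question whether the irreducible characters of the other root systems have the same property.

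We begin with the statement and its proof in type $A$. Let $L$ be a module with highest weight $\lambda$, and let $\alpha_1,\dots,\alpha_n$ be the simple roots. The \emph{depth} of the weight $\lambda-\sum d_i\alpha_i$ is the vector $d=(d_1,\dots,d_n)\in\DN^n$, and we write $L_d$ for the corresponding weight space. The coordinatewise order on depths is the reverse of the dominance order on weights. For $x\in\DR_{>0}^n$ put
$$
\chi_L(x)=\sum_d\dim L_d\cdot x^d,\qquad P_{L,x}(d)=\frac{\dim L_d\cdot x^d}{\chi_L(x)}.
$$
Suppose that $L$ is a finite dimensional simple $\fsl_{n+1}$-module. Then $\chi_L$ counts the semistandard tableaux of shape $\lambda$, and one has two facts at hand.
\begin{list}{}{}
\item[(A)] Under entrywise comparison the tableaux form a distributive lattice.
\item[(B)] Each coordinate of the depth is an increasing modular function on this lattice.
\end{list}
By (A) and (B) the FKG inequality applies to the measure giving a tableau of depth $d$ the mass $x^d$. As the depth is increasing, the image measure $P_{L,x}$ is associated. Lattices of tableaux and partitions have led to much finer inequalities for Schur functions, due to Lam-Pylyavskyy \cite{LP}, Bj\"orner \cite{Bj}, Chan-Pak \cite{CP1} and Chan-Chen-Pak-Soskin \cite{CCPS}.

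The argument carries over to every character for which a lattice with the properties (A) and (B) is known. Such lattices were found by Proctor for the minuscule representations \cite{Pro}, and by Donnelly and his collaborators in rank two and for several further families, see \cite{ADL,Don}. To our knowledge these are the only finite dimensional cases in which association was available. Richards \cite{Ric} expressed the general expectation that inequalities of FKG type exist for all finite reflection groups. For characters, however, the lattice method cannot reach all types. The measure $P_{L,x}$ itself need not be log-supermodular, and the adjoint representation of type $D_4$ has no lattice model of the kind used in these works (Proposition \ref{no lattice}).

Now let $L$ be an arbitrary simple highest weight module over a Kac-Moody algebra, a reductive group in any characteristic, or a quantum group. We show that $P_{L,x}$ is associated whenever $\chi_L(x)$ is finite (Theorem \ref{FKG}). For finite dimensional modules over a simple complex Lie algebra the covariance of two nonconstant increasing functions is even strictly positive. No character formula enters the proof, so the theorem also covers modules whose characters are not known in closed form.

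We obtain this from a stronger statement, in which increasing and decreasing events are replaced by subspaces. Let $M\subset L$ be a submodule for the Borel subalgebra and $M'\subset L$ a submodule for the opposite one. Then
\begin{equation}\label{main}
\chi_{M\cap M'}(x)\,\chi_L(x)\le\chi_M(x)\,\chi_{M'}(x)
\end{equation}
(Theorem \ref{submodules}). For the module $(\DC^2)^{\otimes n}$ over $\fsl_2^{\oplus n}$ this is the inequality of Harris and Kleitman. Admitting subspaces that are not sums of full weight spaces is what allows us to treat one simple root at a time. A lowering generator $f_i$ induces a map $M\to L/M$ that commutes with the raising generators. Its kernel and its image give a smaller and a larger submodule. Comparing $M$ with both, we find that the largest $M$ which maximizes the failure of \eqref{main} is stable under $f_i$. Since $L$ is simple, this $M$ is $0$ or $L$, and there is no failure.

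Two ideas in this argument are taken from elsewhere. The extremal subspace is a step of a Harder-Narasimhan filtration for filtered vector spaces, as in Faltings-W\"ustholz \cite{FW}. Showing that such a step is invariant by means of its second fundamental form is the method of Grauert-M\"ulich \cite{GM}. The closest earlier result that we know is the submodularity lemma of \cite{ABRS}. It implies that subspaces $M,M'$ of a finite dimensional simple module $L$ over a connected algebraic group satisfy $\dim(M\cap gM')\dim L\le\dim M\dim M'$ for generic $g$. Together with the density of the big cell, this gives \eqref{main} for such modules at the point $x=(1,\dots,1)$. That route is closed at the other points, because $g$ does not respect the grading, and it is closed when no group acts.

As an application we show that the normalized volume is submultiplicative on effective cohomology classes of any complex flag variety (Theorem \ref{Bezout}). Along the way we find that irreducible characters are log-supermodular functions of $x$ (Corollary \ref{MTP}), and that the Duistermaat-Heckman measures of coadjoint orbits are associated (Corollary \ref{DH}). All our inequalities are numerical. We do not know whether \eqref{main} holds coefficient by coefficient, as the inequalities of \cite{LP,CP1} do in type $A$.

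\section{Preliminaries}

Fix a field $k$ and an integer $n\ge1$. By a \emph{graded space} we mean a $k$-vector space $L=\bigoplus_{d\in\DN^n}L_d$ with all $L_d$ finite dimensional. Its character is the power series $\chi_L=\sum_d\dim L_d\cdot t^d$ in variables $t_1,\dots,t_n$. A point $x\in\DR^n_{>0}$ is \emph{admissible} for $L$ if $\chi_L(x)<\infty$. If $L$ is finite dimensional, every point is admissible.

\subsection{Triangular modules}\label{triangular}
Let $L\ne0$ be a graded space with two families $\CE$ and $\CF$ of homogeneous endomorphisms, whose degrees lie in $\DZ^n$. Suppose that each $f\in\CF$ has a \emph{height} $\hgt f\in\DZ_{>0}$, and put $\hgt\id=0$. We call $L$ a \emph{triangular module} if the following holds.
\begin{list}{}{}
\item[(T)] For $e\in\CE$ and $f\in\CF$ there is $c\in k^\times$ such that, on each $L_d$, the operator $ef-cfe$ is a linear combination of products $f'e'$ with $e'\in\CE\cup\{\id\}$, $f'\in\CF\cup\{\id\}$ and $\hgt f'<\hgt f$.
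\end{list}
A graded subspace of $L$ is \emph{upper} if it is stable under $\CE$, and \emph{lower} if it is stable under $\CF$. Arbitrary sums and intersections of upper subspaces are upper. We say that $L$ is \emph{simple} if $0$ and $L$ are the only subspaces that are both upper and lower.

\subsection{Highest weight modules}\label{examples}
The following modules, graded by depth, are simple triangular modules. We refer to them as the \emph{simple highest weight modules}.
\begin{enumerate}
\item The module $L(\lambda)$, for an arbitrary weight $\lambda$, over a complex Kac-Moody algebra \cite{Kac}, which need not be symmetrizable. One may equally take any contragredient Lie algebra or superalgebra with linearly independent simple roots.
\item A simple rational module over a connected reductive group over an algebraically closed field of any characteristic.
\item A simple module of integral highest weight over Lusztig's divided power form of a quantum group, specialized at any nonzero element of $k$.
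\end{enumerate}
In case (1) we take the Chevalley generators $\CE=\{e_i\}$ and $\CF=\{f_i\}$, with $\hgt f_i=1$. Their commutators, or supercommutators, act by scalars on weight spaces, so (T) holds with $c=\pm1$.

In cases (2) and (3) we take the divided powers $\CE=\{e_i^{(l)}\}$ and $\CF=\{f_i^{(m)}\}$ for $l,m\ge1$, with $\hgt f_i^{(m)}=m$. The operators $e_i^{(l)}$ and $f_j^{(m)}$ commute for $i\ne j$. On the weight space of weight $\mu$ one has
$$
e_i^{(l)}f_i^{(m)}=\sum_{r=0}^{\min(l,m)}\binom{l-m+\langle\mu,\alpha_i^\vee\rangle}{r}f_i^{(m-r)}e_i^{(l-r)},
$$
with Gaussian binomial coefficients in case (3), see \cite[23.1.3]{Lus}. This gives (T). In case (2) these operators and the distributions of the maximal torus generate the distribution algebra, which has the same submodules as the group \cite[I.7.15, II.1.12]{Jan}. So $L$ is simple in the sense of Section \ref{triangular} in all three cases.

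The upper subspaces are the weight submodules for the Borel subalgebra or subgroup of the positive roots, and the lower subspaces are those for the opposite one. The operators in $\CE$ decrease the depth, and those in $\CF$ increase it.

\subsection{Association}\label{association}
We order $\DR^n$ coordinatewise. A probability measure $P$ on $\DR^n$ is associated if $\Cov_P(\varphi,\psi)\ge0$ for all bounded increasing measurable functions $\varphi,\psi$. The notion does not change when the order is reversed. For bounded functions we have
\begin{equation}\label{layers}
\Cov_P(\varphi,\psi)=\iint\Cov_P\bigl(\mathbf 1_{\{\varphi>a\}},\mathbf 1_{\{\psi>b\}}\bigr)\,da\,db,
\end{equation}
so it suffices to test indicator functions of increasing sets. We also use the fact that a weak limit of associated probability measures on $\DR^n$ is associated \cite{EPW}.

\subsection{Lattice models}
This subsection is not needed for the proofs. It explains why we cannot appeal to \cite{FKG}. In the adjoint representation of $\fsl_4$ the weights $\alpha_1$ and $\alpha_3$ occur, while their join $\alpha_1+\alpha_3$ does not. So $P_{L,x}$ is not log-supermodular, and one has to lift it to a suitable lattice.

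A \emph{lattice model} for $L$ is a finite poset, coloured by $1,\dots,n$, that has exactly $\dim L_d$ order ideals with $d_i$ elements of colour $i$ for all $i$. We assign to such an ideal the weight of depth $d$. The lattice of order ideals then satisfies (A) and (B), and the lattices mentioned in the introduction arise in this way.

\begin{proposition}\label{no lattice}
The adjoint representation of type $D_4$ has no lattice model.
\end{proposition}

\begin{proof}
Let $2$ be the central node, so that $\lambda=\alpha_1+2\alpha_2+\alpha_3+\alpha_4$, and let $a,b,c$ denote the nodes $1,3,4$ in any order. Suppose that a model exists. Reading off the roots of heights $4$ and $3$, we see that there is one ideal $\{p\}$ of size one and that there are three ideals $\{p,q_a\}$ of size two. Here $p$ has colour $2$ and $q_a$ has colour $a$. There are three roots of height $2$, so the unions $\{p,q_b,q_c\}$ are all the ideals of size three.

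The ideal $I_a$ of weight $\alpha_a$ therefore has the form $\{p,q_b,q_c,p_a\}$ with $p_a$ of colour $2$. If $p_a=p_b$, then $I_a\cap I_b$ would be a fourth ideal of size three. So the $p_a$ are distinct, and the unions $I_a\cup I_b$ are three distinct ideals of weight $-\alpha_2$. But this weight has multiplicity one.
\end{proof}

\section{The Harris-Kleitman inequality for submodules}

Throughout this section $L$ is a triangular module, $x$ is admissible for $L$, and $M'\subset L$ is a lower subspace. For a graded subspace $N\subset L$ we put
$$
\theta(N)=\chi_{N\cap M'}(x)-p\,\chi_N(x),\qquad\text{where } p=\chi_{M'}(x)/\chi_L(x).
$$
Then $\theta(0)=\theta(L)=0$ and $|\theta(N)|\le\chi_L(x)$. Inequality \eqref{main} says that $\theta(M)\le0$.

\subsection{The case of one lowering operator}
Let $f\in\CF$ have degree $\gamma$, and let $N$ be an upper subspace. Define
$$
N^+=N+fN,\qquad N^-=\{v\in N\mid fv\in N\}.
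$$
These are graded subspaces with $N^-\subset N\subset N^+$.

\begin{lemma}\label{rank one}
Suppose that $N$ is stable under all $f'\in\CF$ with $\hgt f'<\hgt f$.
\begin{enumerate}
\item The subspace $N^+$ is upper. If $J\supset N$ is upper, then so is $J^\flat=\{v\in N\mid fv\in J\}$. In particular $N^-=N^\flat$ is upper.
\item The operator $f$ induces an isomorphism $N/N^-\to N^+/N$ and an injection
$$
(N\cap M')/(N^-\cap M')\longrightarrow(N^+\cap M')/(N\cap M'),
$$
both homogeneous of degree $\gamma$.
\item We have
$$
\theta(N^+)-\theta(N)\ge x^\gamma\bigl(\theta(N)-\theta(N^-)\bigr),
$$
with equality if and only if the injection in \textup{(2)} is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in\CE$ and let $v\in N$ be homogeneous. Every product $f'e'$ occurring in (T) preserves $N$. Hence
$$
e(fv)\equiv c\,f(ev)\pmod N
$$
with $c\ne0$. As $ev\in N$, we get $e(fv)\in N^+$, so $N^+$ is upper. If $v\in J^\flat$, then $e(fv)\in J$, and the congruence gives $f(ev)\in J$. So $ev\in J^\flat$, which proves (1).

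The map $N\to N^+/N$ induced by $f$ is surjective with kernel $N^-$. Since $fM'\subset M'$, the operator $f$ also maps $N\cap M'$ to $N^+\cap M'$. An element $v\in N\cap M'$ is sent into $N\cap M'$ exactly when $v\in N^-$. This proves (2).

Evaluating characters at $x$, we obtain from (2)
\begin{align*}
\chi_{N^+}(x)-\chi_N(x)&=x^\gamma\bigl(\chi_N(x)-\chi_{N^-}(x)\bigr),\\
\chi_{N^+\cap M'}(x)-\chi_{N\cap M'}(x)&\ge x^\gamma\bigl(\chi_{N\cap M'}(x)-\chi_{N^-\cap M'}(x)\bigr).
\end{align*}
The difference of the two sides in the second line is the value at $x$ of the character of the cokernel, and it vanishes only if the cokernel does. Subtracting $p$ times the first line from the second gives (3).
\end{proof}

\subsection{Extremal subspaces}
Let $s$ be the supremum of $\theta$ on the upper subspaces. We call an upper subspace $N$ \emph{extremal} if $\theta(N)=s$.

\begin{lemma}\label{extremal}
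\begin{enumerate}
\item If $N_1$ and $N_2$ are extremal, then so are $N_1+N_2$ and $N_1\cap N_2$, and
$(N_1+N_2)\cap M'=(N_1\cap M')+(N_2\cap M')$.
\item There is an extremal subspace that contains all others.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=s-\theta$, which is nonnegative on upper subspaces. For any graded subspaces we have $\chi_{N_1+N_2}+\chi_{N_1\cap N_2}=\chi_{N_1}+\chi_{N_2}$ and
$(N_1+N_2)\cap M'\supset(N_1\cap M')+(N_2\cap M')$. Therefore
\begin{equation}\label{submodular}
\delta(N_1+N_2)+\delta(N_1\cap N_2)\le\delta(N_1)+\delta(N_2),
\end{equation}
and the inequality is strict if the inclusion is strict. This proves (1).

In an increasing or decreasing sequence of graded subspaces, each homogeneous component is eventually constant. By dominated convergence, the values of $\delta$ along such a sequence converge to its value on the union or the intersection. With \eqref{submodular} we obtain $\delta(\sum_jN_j)\le\sum_j\delta(N_j)$ for every countable family of upper subspaces.

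Choose upper subspaces $N_j$ with $\delta(N_j)\le2^{-j}$. The sums $\sum_{l\ge j}N_l$ decrease with $j$, and $\delta$ is at most $2^{1-j}$ on the $j$-th of them. So their intersection is extremal, and extremal subspaces exist. Since $L$ has countable dimension, the sum of all extremal subspaces is the sum of countably many of them. Hence it is extremal as well.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{submodules}
Let $L$ be a simple triangular module and let $x$ be admissible for $L$. If $M\subset L$ is upper and $M'\subset L$ is lower, then
$$
\chi_{M\cap M'}(x)\,\chi_L(x)\le\chi_M(x)\,\chi_{M'}(x).
$$
\end{theorem}

\begin{proof}
Let $N$ be the largest extremal subspace. We show by induction on the height that $N$ is stable under every $f\in\CF$. By the induction hypothesis Lemma \ref{rank one} applies to $f$. Since $N^-$ is upper, we have $\theta(N)\ge\theta(N^-)$, and hence $\theta(N^+)\ge\theta(N)$. As $N^+$ is upper, it is extremal. So $N^+=N$, which means $fN\subset N$.

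Thus $N$ is both upper and lower, and it equals $0$ or $L$. In either case $s=\theta(N)=0$. Therefore $\theta(M)\le0$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The inequality characterizes the simple modules, since it fails when $M=M'$ is a nonzero proper submodule.
\item For sets one can pass to complements and conclude that two increasing events are positively correlated. The corresponding statement for two upper subspaces is false. In the adjoint representation of $\fsl_3$ the upper subspaces $\fn_+\oplus\DC h_i\oplus\DC f_i$, for $i=1,2$, have dimension $5$ and meet in dimension $3$, and $3\cdot8<5\cdot5$.
\end{enumerate}
\end{remarks}

\subsection{The case of equality}
For the classical correlation inequalities the cases of equality are studied in \cite{CP2}. In our situation there are no nontrivial ones if the Lie algebra is simple.

\begin{theorem}\label{equality}
Let $L$ be a finite dimensional simple module over a simple complex Lie algebra $\fg$, and let $x\in\DR^n_{>0}$. If $M$ and $M'$ are both different from $0$ and $L$, then the inequality of Theorem \ref{submodules} is strict.
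\end{theorem}

\begin{proof}
Suppose that equality holds at $x$. We first show that it holds identically in $t$. Let $\CZ$ be the set of extremal subspaces, that is, of upper subspaces with $\theta=0$. It contains $0$, $M$ and $L$. Choose a minimal nonzero $N_0\in\CZ$, and consider the polynomials
$$
\Theta(N)=\chi_{N\cap M'}\,\chi_{N_0}-\chi_N\,\chi_{N_0\cap M'}.
$$
By Lemma \ref{extremal}, (1) we have
\begin{equation}\label{valuation}
\Theta(N_1+N_2)+\Theta(N_1\cap N_2)=\Theta(N_1)+\Theta(N_2)\qquad\text{for }N_1,N_2\in\CZ.
\end{equation}
Call $N\in\CZ$ \emph{good} if $\Theta$ vanishes on all members of $\CZ$ contained in $N$. Then $N_0$ is good. Let $N$ be a maximal good subspace containing $N_0$, and form $N^\pm$ with respect to $f=f_i$. We claim that $N^+$ is good.

Lemma \ref{rank one} gives $0\ge\theta(N^+)\ge-x_i\theta(N^-)\ge0$. So $N^\pm\in\CZ$, and the isomorphism $N/N^-\to N^+/N$ maps the image of $N\cap M'$ onto the image of $N^+\cap M'$. Let $J\in\CZ$ with $N\subset J\subset N^+$. The isomorphism maps $J^\flat/N^-$ onto $J/N$. The image of $J\cap M'$ in $N^+/N$ is the intersection of $J/N$ with the image of $N^+\cap M'$, and the same holds for $J^\flat\cap M'$ in $N/N^-$. Hence
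\begin{align*}
\chi_J-\chi_N&=t_i\,(\chi_{J^\flat}-\chi_{N^-}),\\
\chi_{J\cap M'}-\chi_{N\cap M'}&=t_i\,(\chi_{J^\flat\cap M'}-\chi_{N^-\cap M'}).
\end{align*}
Evaluation at $x$ shows that $\theta(J^\flat)=0$, so $J^\flat\in\CZ$. As $N$ is good, we get
$$
\Theta(J)=\Theta(N)+t_i\bigl(\Theta(J^\flat)-\Theta(N^-)\bigr)=0.
$$
For an arbitrary $J\in\CZ$ contained in $N^+$, equation \eqref{valuation} now gives $\Theta(J)=\Theta(J+N)+\Theta(J\cap N)-\Theta(N)=0$. This proves the claim.

By maximality $N$ is stable under all $f_i$, so $N=L$. Thus $\Theta(L)=\Theta(M)=0$, and therefore $\chi_{M\cap M'}\chi_L=\chi_M\chi_{M'}$. In particular
\begin{equation}\label{dimensions}
\dim(M\cap M')\dim L=\dim M\dim M'.
\end{equation}

Let $G$ be the simply connected group of $\fg$, with opposite Borel subgroups $B$ and $B^-$ stabilizing $M$ and $M'$. Let $K\subset G$ be a maximal compact subgroup, and fix a $K$-invariant Hermitian inner product on $L$. Denote by $\Pi$ and $\Pi'_g$ the orthogonal projections onto $M$ and onto $gM'$, for $g\in K$. Suppose that $g=bb^-$ lies in the dense subset $K\cap BB^-$ of $K$. Then $M\cap gM'=b(M\cap M')$. If $R$ is the orthogonal projection onto this space, we have
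$$
\tr(\Pi\Pi'_g)-\dim(M\cap M')=\tr\bigl((\Pi-R)(\Pi'_g-R)\bigr)\ge0,
$$
because $\Pi-R$ and $\Pi'_g-R$ are orthogonal projections. Equality forces their product to vanish, so that $\Pi\Pi'_g=R=\Pi'_g\Pi$.

By Schur's lemma the average of $\tr(\Pi\Pi'_g)$ over $K$ is equal to $\dim M\dim M'/\dim L$. So the continuous nonnegative function $g\mapsto\tr(\Pi\Pi'_g)-\dim(M\cap M')$ has average zero by \eqref{dimensions}, and it vanishes. It follows that $\Pi$ commutes with $\Pi'_g$ on a dense set, and hence for all $g\in K$.

The $\Pi'_g$ generate a unital $*$-subalgebra $\CA\subset\End L$ that is normalized by $K$. As $K$ is connected, it fixes the central idempotents of $\CA$, so $\CA$ is simple by Schur's lemma. Hence $L=L_1\otimes L_2$, where $\CA=\End L_1$ and its commutant is $\End L_2$. Both factors have dimension at least two, since neither $\Pi'_1$ nor $\Pi$ is a scalar.

The Lie algebra $\fg$ acts on each $\End L_j$ by derivations. These are inner, so each $L_j$ is a $\fg$-module, and $\End L\cong\End L_1\otimes\End L_2$ as $\fg$-modules. Neither $L_j$ is trivial, because the only invariants in $\End L$ are the scalars. As $\fg$ is simple, each $\End L_j$ contains the adjoint representation besides the scalars. So the invariants in $\End L$ have dimension at least two, which is a contradiction.
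\end{proof}

\section{The FKG inequality for characters}

We return to the modules of Section \ref{examples}. For a subset $U\subset\DN^n$ put $L_U=\bigoplus_{d\in U}L_d$. If $U$ is increasing, then $L_U$ is lower and $L_{\DN^n\setminus U}$ is upper. This translates the results of the previous section into statements on weights.

\begin{theorem}\label{FKG}
Let $L$ be a simple highest weight module as in Section \ref{examples}, and let $x$ be admissible for $L$. Let $\varphi$ and $\psi$ be bounded increasing functions on $\DN^n$.
\begin{enumerate}
\item We have $\Cov(\varphi,\psi)\ge0$ under $P_{L,x}$. In other words, the weights of $L$ are associated for the dominance order.
\item If $M\subset L$ is a nonzero upper subspace, for instance a Demazure module, then the mean of $\varphi$ under $P_{M,x}$ is at most its mean under $P_{L,x}$.
\item Suppose that $L$ is a finite dimensional module over a simple complex Lie algebra. Then $\Cov(\varphi,\psi)>0$, unless $\varphi$ or $\psi$ is constant on the support of $P_{L,x}$.
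\end{enumerate}
\end{theorem}

\begin{proof}
Write $P=P_{L,x}$, and let $U$ and $U'$ be increasing sets. Theorem \ref{submodules} for $M=L_{\DN^n\setminus U}$ and $M'=L_{U'}$ reads
$$
P(U'\setminus U)\le\bigl(1-P(U)\bigr)P(U').
$$
This is the same as $P(U\cap U')\ge P(U)P(U')$, so (1) follows from \eqref{layers}. For an arbitrary nonzero upper $M$ and $M'=L_{U'}$ the theorem gives $P_{M,x}(U')\le P(U')$. Taking $U'=\{\varphi>a\}$ and integrating over $a$ proves (2).

In the situation of (3), Theorem \ref{equality} shows that $P(U\cap U')>P(U)P(U')$ whenever $P(U)$ and $P(U')$ lie strictly between $0$ and $1$. If neither function is constant on the support, the integrand in \eqref{layers} is therefore positive on a rectangle of positive area.
\end{proof}

Part (2) is a comparison of two measures in the manner of Holley's inequality \cite{Hol}. Part (1) has the following consequence for the character itself. We write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum.

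\begin{corollary}\label{MTP}
Let $L$ be a simple highest weight module, and let $x,y\in\DR^n_{>0}$ be such that $x\vee y$ is admissible. Then
$$
\chi_L(x)\,\chi_L(y)\le\chi_L(x\wedge y)\,\chi_L(x\vee y).
$$
\end{corollary}

\begin{proof}
Put $z=x\wedge y$. The functions $\varphi(d)=x^d/z^d$ and $\psi(d)=y^d/z^d$ are positive and increasing, and their product is $(x\vee y)^d/z^d$. Under $P_{L,z}$ these three functions have the means $\chi_L(x)/\chi_L(z)$, $\chi_L(y)/\chi_L(z)$ and $\chi_L(x\vee y)/\chi_L(z)$. Apply Theorem \ref{FKG} to $\min(\varphi,m)$ and $\min(\psi,m)$, and let $m$ tend to infinity.
\end{proof}

Finally we pass to the classical limit. Let $K$ be a compact connected semisimple Lie group, $\ft$ the Lie algebra of a maximal torus, and $\lambda\in\ft^*$ dominant. Choose a point of the coadjoint orbit of $\lambda$ according to the invariant probability measure, and write its restriction to $\ft$ as $\lambda-\sum d_i\alpha_i$. The law of $d\in\DR^n$ is the Duistermaat-Heckman measure of the orbit, in the coordinates given by the simple roots. Let $D_{\lambda,x}$ be the probability measure whose density with respect to this law is proportional to $x^d$.

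\begin{corollary}\label{DH}
The measure $D_{\lambda,x}$ is associated for every dominant $\lambda$ and every $x\in\DR^n_{>0}$.
\end{corollary}

\begin{proof}
Suppose first that $\lambda$ is integral. The normalized weight multiplicities of $L(m\lambda)$, rescaled by $1/m$, converge weakly to the Duistermaat-Heckman measure \cite{Hec}. All these measures are supported in one compact set. So if $d$ has the law $P_{L(m\lambda),x^{1/m}}$, the law of $d/m$ converges weakly to $D_{\lambda,x}$. By Theorem \ref{FKG} and Section \ref{association} the limit is associated. Rescaling gives the claim for rational $\lambda$. The general case follows because $D_{\lambda,x}$ depends weakly continuously on $\lambda$.
\end{proof}

\section{An application}

Let $X$ be a partial flag variety of a simply connected complex semisimple group $G$, and let $\omega\in H^2(X,\DR)$ be an ample class. For $a\in H^*(X,\DR)$ put
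$$
\vol(a)=\int_Xa\,e^\omega.
$$
For a subvariety $Y$ of pure dimension $r$ this gives $\vol(Y)=\frac1{r!}\int_Y\omega^r$. A class is \emph{effective} if it is a nonnegative combination of classes of subvarieties.

We need two standard consequences of Kleiman's transversality theorem \cite{Klm}. The effective classes are the nonnegative combinations of Schubert classes. Moreover, if $Y$ is a Schubert variety for $B$ and $Z$ is one for $B^-$, then $Y\cap Z$ is empty or generically reduced of pure dimension $\dim Y+\dim Z-\dim X$, and its class is $[Y][Z]$.

\begin{theorem}\label{Bezout}
For all effective classes $a,b\in H^*(X,\DR)$ we have
$$
\vol(ab)\,\vol(X)\le\vol(a)\,\vol(b).
$$
\end{theorem}

\begin{proof}
Both sides are bilinear, so we may take $a=[Y]$ and $b=[Z]$ with $Y$ and $Z$ as above and $Y\cap Z\ne\emptyset$. Both sides are then homogeneous polynomials in $\omega$ of degree $\dim Y+\dim Z$. So we may also assume that $\omega$ is integral, corresponding to a dominant weight $\lambda$.

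For $m\ge1$ embed $X$ in $\DP(L(m\lambda))$ as the orbit of the highest weight line. For a closed subset $S\subset X$ let $V_S(m)\subset L(m\lambda)$ be the linear span of the cone over $S$. Its dimension is the Hilbert function of $S$. If $S$ has pure dimension, it is therefore asymptotic to $\vol(S)\,m^{\dim S}$. The subspace $V_Y(m)$ is upper, the subspace $V_Z(m)$ is lower, and both contain $V_{Y\cap Z}(m)$. Theorem \ref{submodules} at $x=(1,\dots,1)$ gives
$$
\dim V_{Y\cap Z}(m)\cdot\dim V_X(m)\le\dim V_Y(m)\cdot\dim V_Z(m).
$$
Dividing by $m^{\dim Y+\dim Z}$ and letting $m$ tend to infinity proves the claim.
\end{proof}

Equality holds if $X$ is a product and $a$ and $b$ are pulled back from different factors. No better constant works for all simple groups either: for two hyperplanes in $\DP^r$ the ratio of the two sides is $(r-1)/r$.

For a Grassmannian the theorem was known. Let $R$ be the corresponding rectangle, let $\nu\subset\mu\subset R$ be partitions, and let $f^{\mu/\nu}$ be the number of standard tableaux of shape $\mu/\nu$. The statement is then
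$$
\frac{f^{\mu/\nu}}{|\mu/\nu|!}\cdot\frac{f^{R}}{|R|!}\le\frac{f^{\mu}}{|\mu|!}\cdot\frac{f^{R/\nu}}{|R/\nu|!},
$$
which follows from the cell transfer theorem of Lam-Pylyavskyy \cite{LP}. See also \cite{CP1} for such inequalities on arbitrary posets. These proofs use that the Bruhat order of a Grassmannian is a distributive lattice. The Bruhat order of a general flag variety is not a lattice.

\end{document}
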